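\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fS{{\mathfrak S}}
\def\lra{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Birational involutions and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

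\begin{abstract}
For a K3 surface $S$ of Picard rank one and degree $2(n-1)k^2+2$, with $n,k\ge 2$, the Hilbert scheme $S^{[n]}$ has a unique birational involution, which fixes the class $H_n-k\delta$. We prove that this class is always nef, and is ample exactly when $k\ge 3$; in that case we describe the involution by means of vector bundles of rank $k^2$. For $S$ very general, the class is base-point free and defines a morphism of degree two, whose image is not normal if $n\ge 3$. For $k=2$, this removes the hypothesis under which Beri and Manivel studied the involution. We also show that a single blow-up resolves it, and we prove their conjecture on the Pl\"ucker variety.
\end{abstract}

\maketitle

\section{Introduction}

On a K3 surface of degree $2n$ in $\PP^{n+1}$, the span of $n$ general points contains $n$ further points of the surface. Beauville \cite{beauville} obtained in this way a birational involution of the Hilbert scheme, which turned out to be the first of a series. Let $S$ be a complex K3 surface with
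\begin{equation}\label{family}
\Pic(S)=\ZZ H,\qquad H^2=2t,\qquad t=(n-1)k^2+1,
\end{equation}
where $H$ is ample, $n\ge 2$ and $k\ge 1$. Beri and Cattaneo \cite{BC} proved that $S^{[n]}$ has exactly one non-trivial birational automorphism $\varphi$. It is an involution, and its invariant lattice is generated by the class
$$L=H_n-k\delta,$$
of Beauville--Bogomolov degree two. Here $H_n$ is induced by $H$, and $2\delta$ is the divisor of non-reduced schemes. Beauville's case is $k=1$.

The case $k=2$ was studied by O'Grady for $n=2$ \cite{ogrady}, and by Beri and Manivel, first for $n=3$ \cite{BM1} and then for any $n$ \cite{BM2}. They showed that $\varphi$ exchanges two halves of the zero locus of a section of the rank two Mukai bundle $U^\vee$, and that the rational map $\phi_L$ has degree two. Their other main results are the base-point freeness of $L$ for very general $S$ and a description of the indeterminacy locus of $\varphi$. Both are proved under the assumption that $L$ is nef, which was verified by computer for $n\le 200$. For larger $k$, Cattaneo \cite{cattaneo} showed that $\varphi$ is biregular when $k\ge (n+3)/2$, and for $n=2$ one obtains double EPW sextics \cite{novario}. Yoshioka \cite{yos26} recently proved that, in Picard rank one, birational automorphisms of Hilbert schemes always come from covariant or contravariant Fourier--Mukai transforms.

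In this paper we treat all $n\ge 2$ and all $k\ge 2$. For $k\ge 3$ the Mukai bundle is replaced by a two-dimensional family of bundles.

\begin{prop}\label{intro-inv}
Suppose $k\ge 3$. Then $S$ is the moduli space of stable vector bundles $R_x$, $x\in S$, with Mukai vector $(k^2,-kH,t)$. The involution $\varphi$ is biregular, and for every $Z\in S^{[n]}$ we have
$$\varphi(Z)=\{x\in S \mid h^0(R_x^\vee\otimes\cI_Z)\ge 2\},$$
with its determinantal scheme structure.
\end{prop}

For $k=2$, let $J\subset S^{[n]}$ be the determinantal scheme of those $Z$ for which $h^0(U^\vee\otimes\cI_Z)\ge 2$.

\begin{theorem}\label{intro-ind}
Suppose $k=2$. For every $n\ge 2$, the indeterminacy locus of $\varphi$ is $J$, which is irreducible, normal and Cohen--Macaulay of codimension two. The blow-up of $S^{[n]}$ along $J$ is smooth, and $\varphi$ lifts to a biregular involution of it.

The locus $W_j$ where $h^0(U^\vee\otimes\cI_Z)=j+1$ is non-empty if and only if $j\ge 0$ and $j(j+1)\le n$. It is then an \'etale locally trivial bundle of Grassmannians $G(j,2j+1)$ over a dense open subset of a moduli space $M_j$ of sheaves on $S$, of dimension $2n-2j(j+1)$.
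\end{theorem}

In \cite{BM2} the fibers for $j\ge 2$ were shown to be unirational, and a sequence of blow-ups was proposed to resolve $\varphi$. Our main result concerns the linear system of $L$.

\begin{theorem}\label{intro-main}
Let $n\ge 2$ and $k\ge 2$, and let $S$ be as in \eqref{family}.
\begin{enumerate}
\item The class $L=H_n-k\delta$ is nef and big. It is ample if and only if $k\ge 3$.
\item If $S$ is very general, $L$ is base-point free, the morphism $\phi_L:S^{[n]}\to\PP^{n(n+3)/2}$ has degree two onto its image, and $\varphi$ is its covering involution.
\item If $S$ is very general and $n\ge 3$, the image of $\phi_L$ is not normal.
\end{enumerate}
\end{theorem}

O'Grady's L conjecture \cite{ogrady} is a statement of the same kind as (2) for the generic member of a twenty-dimensional family. Our pairs only form divisors in such a family, and the degree can jump along a divisor: for $n=2$ and $k=1$ it is six. Assertion (3) shows that (2) cannot be improved to an embedding of the quotient by the involution, in contrast with the case of double EPW sextics.

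We deduce (2) and (3) from a numerical criterion which applies to other moduli spaces of sheaves (Theorem \ref{criterion}). For instance, in dimension $2n$ it covers all the nef classes of degree two and divisibility one as soon as $t>n(n-1)$. When $k=2$ it also applies to $\Sigma=M_1$, which carries a class $L_1$ of degree two. Beri and Manivel call $\overline\Sigma=\phi_L(J)$ the \emph{Pl\"ucker variety}, and the next result proves the conjecture in \cite[Section 7.3]{BM2}.

\begin{theorem}\label{intro-plucker}
Suppose $k=2$, $n\ge 3$ and $S$ very general. Then $L_1$ is base-point free, and $\phi_{L_1}$ maps $\Sigma$ with degree two onto $\overline\Sigma\subset\PP^{(n+1)(n-2)/2}$. The Pl\"ucker variety has degree $\frac{(2n-4)!}{2\,(n-2)!}$, and is not normal for $n\ge 5$.
\end{theorem}

The criterion is proved by specializing to the Hilbert scheme of a double plane. This is how base-point freeness is obtained in \cite[Section 5]{BM2}, and a similar specialization appears in \cite[Section 6]{FMOS}. On the special fiber the degree is $2^n$. The new point is that it drops to two along \emph{any} deformation on which $\delta$ does not stay algebraic. Because of this method, we do not know whether Theorem \ref{intro-main}(2) holds for every surface of Picard rank one.

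\medskip
The paper is organized as follows. Section 2 describes the involution for $k\ge 3$, and Section 3 determines the nef cone. Section 4 studies the linear system near a double plane, and Section 5 derives the criterion and Theorem \ref{intro-main}. The last two sections deal with $k=2$ and prove Theorems \ref{intro-ind} and \ref{intro-plucker}.

\section{The involution}

\subsection{Moduli spaces of sheaves}
We use the Mukai pairing $((r,c,s),(r',c',s'))=cc'-rs'-r's$ on $H^*(S,\ZZ)$, so that $\chi(E,F)=-(v(E),v(F))$. Let $(S,H)$ be a polarized K3 surface of Picard rank one, and let $v\in H^*_{alg}(S,\ZZ)$ be primitive of positive rank. We recall the following facts, see \cite{mukai,yos01}.

The moduli space $M(v)$ of stable sheaves is non-empty if and only if $v^2\ge -2$, and it is then a connected projective manifold of dimension $v^2+2$. If $v^2=0$, it is a K3 surface whose second cohomology is Hodge isometric to $v^\perp/\ZZ v$. If $v^2=2n-2>0$, it is hyperK\"ahler of $K3^{[n]}$-type, and the Mukai morphism $\theta:v^\perp\to H^2(M(v),\ZZ)$ is a Hodge isometry. We normalize $\theta$ so that, for $v(F)\in v^\perp$, the class $\theta(v(F))$ is that of the line bundle with fiber $\det R\Hom(F,E)^{-1}$ at $E$.

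In this section and the next, $S$ is as in \eqref{family} with $k\ge 2$, and we set
$$v=(1,0,1-n),\qquad u=(k,-H,k(n-1)).$$
Then $M(v)=S^{[n]}$ and $\theta(x,-H,x(n-1))=H_n-x\delta$. In particular $\theta(u)=L$ and $u^2=2$.

\subsection{Sheaves of degree one}
For a sheaf $F$ with $c_1(F)=cH$, we call \emph{degree} the integer
$$\deg F=\rk F+kc.$$
The ratio $\deg F/\rk F$ is an increasing affine function of the slope. Hence a torsion free sheaf of degree one, such as $\cI_Z$, is $\mu$-stable if and only if its subsheaves of smaller rank have degree at most zero. The next lemma is a version of arguments of Yoshioka \cite{yos99} and Markman \cite{markmanBN}.

\begin{lemma}\label{stable}
Let $E$ be a $\mu$-stable sheaf of degree one.
\begin{enumerate}
\item Let $R_1,\dots,R_l$ be pairwise non-isomorphic $\mu$-stable bundles of degree zero, and $K_i\subset\Ext^1(E,R_i)$ linear subspaces. Then the tautological extension $E'$ of $E$ by $\bigoplus K_i^\vee\otimes R_i$ is $\mu$-stable.
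\item Let $R$ be a $\mu$-stable bundle of degree zero, and $P\subset\Hom(R,E)$ a subspace with $\dim P\cdot\rk R<\rk E$. Then $P\otimes R\to E$ is injective, and its cokernel is torsion free and $\mu$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two standard facts. A saturated subsheaf of a $\mu$-polystable bundle, of the same slope, is a direct summand \cite[Section 1.6]{HL}. Moreover $\Ext^1(Q,V)=0$ if $Q$ has finite length and $V$ is locally free.

(1) Put $V=\bigoplus K_i^\vee\otimes R_i$. Suppose that $F\subsetneq E'$ is saturated of positive degree. Let $F_1=F\cap V$ and $F_2=F/F_1\subset E$. We have $\deg F_1\le 0$ and $\deg F_2\le 1$, so both are equalities. Then $E/F_2$ has finite length, and $F_1$ is a proper direct summand of $V$. So some non-zero $\xi\in\Hom(V,R_i)=K_i$ vanishes on $F_1$. The push-out of $E'$ by $\xi$ is the extension of class $\xi$, and it splits over $F_2$. But $\Ext^1(E,R_i)\to\Ext^1(F_2,R_i)$ is injective, a contradiction.

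(2) The image has smaller rank than $E$, hence degree at most zero. The kernel is therefore saturated of degree zero, hence a sum of copies of $R$. It vanishes because $P$ injects into $\Hom(R,E)$. The saturation of $P\otimes R$ in $E$ also has degree at most zero. It is thus a torsion free extension of a finite length sheaf by $P\otimes R$, and must equal $P\otimes R$. Finally, a subsheaf of smaller rank of the cokernel has the same degree as its preimage in $E$, which is at most zero.
\end{proof}

\subsection{Geometric description of the involution}
Suppose $k\ge 3$, and consider the primitive isotropic vector
$$e=ku+(0,0,1)=(k^2,-kH,t),\qquad (e,v)=-1.$$

\begin{lemma}\label{bundles}
The moduli space $M(e)$ is fine, is isomorphic to $S$, and parametrizes $\mu$-stable vector bundles of degree zero.
\end{lemma}

\begin{proof}
It is fine because $(e,v)=-1$. The reflection $x\mapsto x-(x,u)u$ is a Hodge isometry sending $(0,0,1)$ to $e$. So $e^\perp/\ZZ e$ is Hodge isometric to $H^2(S,\ZZ)$, and $M(e)\simeq S$ by the Torelli theorem.

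A $\mu$-stable sheaf of degree zero has Mukai vector $lu+(0,0,s)$ with $l>0$, and its square $2l(l-ks)$ is at least $-2$. This reads
$$l(k-l)+lk(s-1)\le 1.$$
If $l\le k$ and $s\ge 1$, it forces $(l,s)=(k,1)$ since $k\ge 3$. Now let $R\in M(e)$. It has a filtration with torsion free $\mu$-stable factors of degree zero, and one of these has $s\ge 1$. Hence $R$ is $\mu$-stable. The same inequality applied to $R^{\vee\vee}$ shows that $R$ is locally free.
\end{proof}

The isomorphism $M(e)\simeq S$ is unique, as $S$ has no non-trivial automorphism. Let $\cR$ be a universal bundle on $S\times S$, with restriction $R_x$ to $S\times\{x\}$.

\begin{proof}[Proof of Proposition \ref{intro-inv}]
Since $\cR$ is the universal family of a fine two-dimensional moduli space, the functor
$$\Psi(F)=Rp_{2*}R\mathcal Hom(p_1^*F,\cR)[2]$$
is an anti-autoequivalence of $D^b(S)$, see \cite[Chapter 16]{huy}. It sends $R_x$ to the skyscraper sheaf at $x$.

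Fix $Z\in S^{[n]}$. By stability $\Hom(\cI_Z,R_x)=0$ for all $x$, and $\chi(\cI_Z,R_x)=1$. So $\Psi(\cI_Z)$ is a complex of vector bundles $V_{-1}\to V_0$ with $\rk V_0=\rk V_{-1}+1$. Let $Z'$ be the scheme defined by its maximal minors. A point $x$ lies in $Z'$ when $\Ext^1(\cI_Z,R_x)\neq 0$, which by Serre duality means $h^0(R_x^\vee\otimes\cI_Z)\ge 2$.

If $Z'$ contains $l$ distinct points, Lemma \ref{stable}(1) yields a stable sheaf with Mukai vector $v+le$. Then $2n-2-2l\ge -2$, so $l\le n$. Thus $Z'$ is finite, and the Hilbert--Burch theorem gives $\Psi(\cI_Z)\simeq\cI_{Z'}(cH)$ for some integer $c$. Comparing Mukai vectors, we see that $c$ does not depend on $Z$ and, since $\Psi$ preserves the pairing, that $Z'$ has length $n$.

For the universal ideal sheaf, the map $V_{-1}\to V_0$ is injective on each fiber over $S^{[n]}$, so its cokernel is flat. Hence $Z\mapsto Z'$ is a morphism $\psi:S^{[n]}\to S^{[n]}$. It is injective since $\Psi$ is fully faithful, and so it is an automorphism.

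It remains to check that $\psi$ is not the identity. The functor $\Psi(\cdot)(-cH)$ preserves $R\Hom$ up to the order of the arguments, also in families, and sends $e$ to $(0,0,1)$. By the description of $\theta$, the map $\psi^*$ sends $\ZZ H_n$, the image of the algebraic classes orthogonal to $v$ and $(0,0,1)$, into $\theta(v^\perp\cap e^\perp)$. As $(0,H,0)$ is not orthogonal to $e$, we get $\psi^*H_n\neq H_n$. Therefore $\psi=\varphi$.
\end{proof}

A related determinantal construction gives an isomorphism of Hilbert squares in genus $21$ in \cite[Section 7.2]{meng}.

\section{The nef cone}

By \cite[Theorem 12.1]{bayermacri}, the nef cone of $S^{[n]}$ is one of the chambers cut out in the positive cone by the walls $\theta(v^\perp\cap a^\perp)$, where $a$ runs over the non-zero algebraic classes with
\begin{equation}\label{wall}
a^2\ge -2,\qquad |(v,a)|\le n-1.
\end{equation}

\begin{prop}\label{nef}
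The class $L$ is nef and big, and it is ample if and only if $k\ge 3$.
\end{prop}

\begin{proof}
Put $m=n-1$. The class $H_n-x\delta$ is ample for small $x>0$. Suppose that for some $0<x\le k$ it lies on the wall of a class $a=(r,-cH,s)$ satisfying \eqref{wall}. This means that
$$2tc=x(rm+s).$$
Let $b=(v,a)=rm-s$. If $c=0$, then $s=-rm$ and $|2rm|\le m$, so $a=0$. Changing the sign of $a$ if necessary, we may thus assume $c>0$. Consider the integer
$$y=rm+s-2mkc.$$
Since $k(rm+s)\ge 2tc=2mk^2c+2c$, we have $ky\ge 2c$, with equality only if $x=k$. In particular $y>0$. Moreover $y+b$ is divisible by $2m$ and $|b|\le m$, so $y\ge |b|$.

The condition $a^2\ge -2$ gives
$$(2mkc+y)^2-b^2=4mrs\le 4m(tc^2+1)=4m^2k^2c^2+4m(c^2+1).$$
Using $y^2\ge b^2$, we deduce that
$$2c^2\le kcy\le c^2+1.$$
Hence $c=1$ and $ky=2$, so that $x=k=2$. This proves that $L$ is nef, and ample for $k\ge 3$. It is big because its degree is positive. For $k=2$, the class $a=(2,-H,2n-1)$ satisfies $a^2=-2$, $(a,v)=-1$ and $(a,u)=0$, so $L$ lies on a wall.
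\end{proof}

The involution $\varphi$ fixes $L$ and exchanges the two rays of the movable cone, one of which is spanned by $H_n$ \cite[Proposition 2.1]{BC}. We obtain:

\begin{coro}
The movable cone of $S^{[n]}$ has one chamber if $k\ge 3$, and two if $k=2$. In particular the hypothesis $C_n=1$ of \cite{BM2} holds for every $n$.
\end{coro}

\section{The linear system near a double plane}

\subsection{The family}\label{setup}
Let $T$ be a K3 surface with a base-point free line bundle $D$ such that $D^2=2$. The Stein factorization of $\phi_D$ is a normal double cover $\overline T\to\PP^2$, branched along a sextic, with covering involution $\tau$.

For $n\ge 2$, let $p:(\cX,\cL)\to B$ be the Kuranishi family of the pair $(X_0,L_0)=(T^{[n]},D_n)$, over a small ball of dimension $20$. We identify the lattices $H^2(X_b,\ZZ)$ by parallel transport. We denote by $B_\delta\subset B$ the hypersurface along which $\delta$ remains of type $(1,1)$.

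For $l\ge 1$ we have $H^0(X_0,L_0^l)=\Sym^nH^0(T,D^l)$. The line bundle $L_0$ is base-point free and defines the composition
$$T^{[n]}\lra\overline T^{(n)}\lra(\PP^2)^{(n)}\lra\PP:=\PP^{n(n+3)/2}.$$
The last map is the multiplication of linear forms. It is injective, so it is the normalization of its image.

By Kawamata--Viehweg vanishing, the sections of $L_0$ extend to $\cX$. After shrinking $B$, \emph{every $L_b$ is base-point free}, and we get a morphism with Stein factorization
$$\cX\lra\cN\stackrel{f}{\lra}\PP\times B.$$
By the same vanishing theorem, the sheaves $p_*\cL^l$ are locally free and commute with base change. So $\cN$ is flat over $B$ and its formation commutes with base change. In particular each fiber $N_b$ is normal, $X_b\to N_b$ is birational, and $N_0=\overline T^{(n)}$.

We will use the following known result. Let $X$ be of $K3^{[n]}$-type, with an ample line bundle $L$ of degree two and divisibility one. Then $X$ has a unique involution whose invariant lattice is $\ZZ L$. This involution is antisymplectic, extends to the small deformations of $(X,L)$, and leaves $\phi_L$ invariant. See \cite[Corollary 3.2]{ogrady}, \cite[Proposition 4.3 and Corollary 4.7]{debarre} and \cite[Section 6]{FMOS}.

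\begin{lemma}\label{iota}
There is an involution $\iota$ of $\cN$ with $f\circ\iota=f$. It is non-trivial on every fiber, is antisymplectic on $N_b=X_b$ when $L_b$ is ample, and is induced by $\tau$ on $N_0$.
\end{lemma}

\begin{proof}
The set $B^\circ$ where $L_b$ is ample is the complement of a proper analytic subset. By the result just recalled, $\iota$ exists over $B^\circ$. Since $f$ is finite and $\cN$ is normal, the Riemann extension theorem extends its action to all of $f_*\cO_\cN$, hence to $\cN$. If $\iota$ were the identity on some fiber, then linearizing it at a smooth point of this fiber would show that it is the identity everywhere.

Finally, $(\PP^2)^{(n)}$ is the quotient of $\overline T^n$ by $G=\{\pm1\}^n\rtimes\fS_n$, and $N_0$ is the quotient by $\fS_n$. The normalizer of $\fS_n$ in $G$ is generated by $\fS_n$ and $(-1,\dots,-1)$. So the only non-trivial automorphism of $N_0$ over $(\PP^2)^{(n)}$ is the one induced by $\tau$.
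\end{proof}

\subsection{The degree}

\begin{prop}\label{degree}
Let $\Delta\subset B$ be a smooth holomorphic disc through $0$, not contained in $B_\delta$. Then $\phi_{L_b}$ has degree two onto its image for all but countably many $b\in\Delta$.
\end{prop}

\begin{proof}
We restrict everything to $\Delta$; the space $\cN_\Delta$ is still normal. Let $\cY$ be the normalization of $f(\cN_\Delta)$, and let $g:\cN_\Delta\to\cY$ be the induced finite map, of degree $d$.

\emph{Step 1: the fibers of $\cY$.} The trace splits the inclusion $\cO_\cY\subset g_*\cO_{\cN_\Delta}$. Hence for every $b\in\Delta$, the structure sheaf of the scheme-theoretic fiber $Y_b$ is a direct summand of $g_*\cO_{N_b}$. A subring of a normal domain which is a direct summand is again a normal domain, so $Y_b$ is a normal variety. Over a general point of $Y_b$ both families are smooth and $g$ is \'etale. Therefore $g_b:N_b\to Y_b$ has degree $d$ for every $b$.

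For all but countably many $b$, the map $Y_b\to\PP$ is birational onto its image, and then $\phi_{L_b}$ has degree $d$. Lemma \ref{iota} gives $d\ge 2$. We suppose that $d>2$ and seek a contradiction.

\emph{Step 2: two points with the same image.} The normal variety $Y_0$ lies between $\overline T^n/\fS_n$ and $\overline T^n/G$. By Galois theory,
$$Y_0=\overline T^n/(A\rtimes\fS_n)$$
for an $\fS_n$-stable subgroup $A\subset\{\pm1\}^n$ of order $d$. Since $d>2$, there is an element $\epsilon\in A$ with $\epsilon_1=1$ and $\epsilon_2=-1$.

Let $x=(q,q,q_3,\dots,q_n)\in\overline T^n$, where $q,q_3,\dots,q_n$ have distinct images in $\PP^2$, none of them on the sextic. The stabilizer of $x$ in $G$ is generated by the transposition $s=(12)$. That of $\epsilon x=(q,\tau q,\dots)$ is generated by $\epsilon s\epsilon$, which lies in $A\rtimes\fS_n$ but not in $\fS_n$.

The images $z,z'\in N_0$ of $x,\epsilon x$ map to the same point $y\in Y_0$. By the computation of the stabilizers, $g_0$ is a local isomorphism at $z$. At $z'$ the variety $N_0$ is smooth, and $g_0$ is the quotient by an involution whose fixed locus has codimension two.

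\emph{Step 3: the singularity persists.} The local degrees of $g$ can be computed over a general point of $Y_0$ near $y$, where $g$ is \'etale. They are thus one at $z$ and two at $z'$. By normality, $g$ is a local isomorphism at $z$, and at $z'$ it is the quotient by an involution over $\Delta$ extending the previous one. As $\cN_\Delta\to\Delta$ is smooth at $z'$, we can linearize this involution over $\Delta$. We obtain isomorphisms of germs over $\Delta$
$$(\cN_\Delta,z)\simeq(\cY,y)\simeq\big((\CC^2/\pm1)\times\CC^{2n-2}\times\Delta,0\big).$$
So for all small $b\in\Delta$, the variety $N_b$ has a singular point $z_b$, which tends to $z$ as $b$ tends to $0$.

The fiber of $X_0\to N_0$ over $z$ is a smooth rational curve $\ell$, a fiber of the Hilbert--Chow morphism. Its class is proportional to $\delta$ under the Beauville--Bogomolov duality. By Zariski's main theorem, the fiber of $X_b\to N_b$ over $z_b$ contains a curve. For small $b$ this curve lies in a tubular neighbourhood of $\ell$ in $\cX$, so its class is a non-zero multiple of that of $\ell$. Hence $\delta$ is of type $(1,1)$ on $X_b$. This gives $\Delta\subset B_\delta$, a contradiction.
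\end{proof}

\subsection{The image}

\begin{prop}\label{nonnormal}
If $n\ge 3$, there is no $b\in B$ for which $N_b/\iota\to\PP$ is a closed embedding. In particular, if $\phi_{L_b}$ has degree two, its image is not normal.
\end{prop}

\begin{proof}
The formation of $\cN/\iota$ commutes with base change, and being a closed embedding is an open condition on $b$. So we may assume that $L=L_b$ is ample on $X=X_b$. The fixed locus $F$ of $\iota$ is then smooth and Lagrangian, with normal bundle $\Omega_F$. Let $x_1,\dots,x_n$ be the Chern roots of $T_F$, and $\kappa=\sum x_i^2$. We compute $\int_F\kappa L^{n-2}$ in two ways.

We linearize $L$ as the pull-back of $\cO_\PP(1)$. For $l\ge 1$, the trace $P_n(l)$ of $\iota$ on $H^0(X,L^l)$ does not depend on $b$, so it is the trace of $\tau$ on $\Sym^nH^0(T,D^l)$. The space
$$H^0(T,D^l)=H^0(\PP^2,\cO(l))\oplus H^0(\PP^2,\cO(l-3))$$
has dimension $l^2+2$, and $\tau$ acts on it with trace $3l$. Therefore
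$$\sum_{n\ge 0}P_n(l)z^n=\frac1{1-z^2}\exp\Big(3l\sum_{i\ \mathrm{odd}}\frac{z^i}{i}+l^2\sum_{i\ \mathrm{even}}\frac{z^i}{i}\Big),$$
the sums being over positive $i$. So $P_n$ is a polynomial with non-negative coefficients, and $P_3(l)=6l^3+4l$. The holomorphic Lefschetz formula \cite{AS} shows that $F$ is non-empty and that
$$P_n(l)=\int_Fe^{lL}\prod_{i=1}^n\frac{x_i}{e^{x_i}-e^{-x_i}}
=\frac{1}{2^n}\Big(\frac{l^n}{n!}\int_FL^n-\frac{l^{n-2}}{6\,(n-2)!}\int_F\kappa L^{n-2}+\cdots\Big).$$
We conclude that
\begin{equation}\label{lefschetz}
\int_F\kappa L^{n-2}\le 0,\qquad\text{and for $n=3$,}\quad\int_FL^3=288,\quad\int_F\kappa L=-192.
\end{equation}

Now suppose that $Y=X/\iota$ embeds in $\PP$. Along $F$, the variety $Y$ is locally $F\times(\CC^n/\pm1)$. So $\Omega_{Y}|_F$ is an extension of $\Omega_F$ by $\Sym^2T_F$. Its rank is $n(n+3)/2=\dim\PP$, hence the surjection $\Omega_\PP|_F\to\Omega_Y|_F$ is an isomorphism. With $\nu=\binom{n+2}{2}$, the Euler sequence gives on $F$
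$$\nu e^{-L}=1+\sum_ie^{-x_i}+\sum_{i\le j}e^{x_i+x_j}.$$
In degrees one and two, this reads $-\nu L=nc_1(T_F)$ and $\nu L^2=(n+3)\kappa+c_1(T_F)^2$. Thus
$$\kappa=\frac{\nu(n^2-\nu)}{n^2(n+3)}\,L^2 .$$
The coefficient is positive for $n\ge 4$, and equals $-5/27$ for $n=3$. Both contradict \eqref{lefschetz}.

For the last claim, if $\phi_{L_b}$ has degree two, then $N_b/\iota$ is the normalization of its image.
\end{proof}

\section{The base locus and the degree}

In this section $t$ and $v$ are arbitrary.

\begin{theorem}\label{criterion}
Let $(S,H)$ be a very general polarized K3 surface of degree $2t$. Let $u,v,w$ be a basis of $H^*_{alg}(S,\ZZ)$, with $v$ of positive rank, such that
$$v^2=2n-2>0,\qquad u^2=2,\qquad (u,v)=0,\qquad (u,w)^2-2w^2>1.$$
Suppose that $L=\theta(u)$ lies in the closed movable cone of $M(v)$. Then $\phi_L$ has degree two onto its image, and this image is not normal if $n\ge 3$. If moreover $L$ is nef, it is base-point free.
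\end{theorem}

\begin{proof}
The moduli space of polarized K3 surfaces of degree $2t$ is irreducible, so any two very general members are conjugate under an automorphism of $\CC$. The hypotheses and the conclusions are invariant under conjugation. It therefore suffices to treat one very general surface of our choice.

\emph{The double plane.} The lattice $\ZZ u+\ZZ w$ is even of signature $(1,1)$. So it is isometric to $\NS(T)$ for some projective K3 surface $T$ \cite[Chapter 14]{huy}. Using the Weyl group and a sign, we choose the isometry so that $u$ goes to $-D$, with $D$ nef. Let $D'$ be the image of $w$.

If $D$ had base points, there would be an elliptic curve $C$ with $D\cdot C=1$ \cite[Chapter 2]{huy}. Then $D$ and $C$ would span a unimodular lattice, which is excluded by $(u,w)^2-2w^2>1$. So we are in the setting of Section \ref{setup}.

Define an isometric embedding $j:H^*_{alg}(S,\ZZ)\to H^*_{alg}(T,\ZZ)$ by
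$$j(v)=(1,0,1-n),\qquad j(u)=(0,-D,0),\qquad j(w)=(0,D',-(v,w)).$$
These three vectors, together with $(0,0,1)$, form a basis of $H^*_{alg}(T,\ZZ)$. So $j$ is primitive, and $(1,0,n-1)$ is not in the rational span of its image. We identify $j(v)^\perp$ with $H^2(T^{[n]},\ZZ)$ through $\theta$. Then $j(u)=D_n$ and $(1,0,n-1)=-\delta$.

\emph{The periods.} Let $Q\subset H^*(T,\ZZ)$ be the orthogonal complement of the image of $j$. Let $B'\subset B$ be the locus where the period of $X_b$ lies in $Q\otimes\CC$. It contains $0$, and the local Torelli theorem identifies it with an open subset of the period domain of $Q$. As $\delta$ is not orthogonal to $Q$, the germ of $B'$ at $0$ is not contained in $B_\delta$.

The orthogonal complement of the hyperbolic plane $j(H^0\oplus H^4)$ is a K3 lattice, in which $Q$ is the orthogonal complement of the primitive class $j(0,H,0)$. So the period domain of $Q$ is that of K3 surfaces of degree $2t$.

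Choose a disc $\Delta\subset B'$ through $0$ and through a very general point of $B'$. All but countably many points of $\Delta$ are then very general. By Proposition \ref{degree}, we can pick such a point $b$ for which $\phi_{L_b}$ has degree two. We take for $S$ the polarized K3 surface with this period. Then $j$ extends to an isometry $H^*(S,\ZZ)\to H^*(T,\ZZ)$, which restricts to a Hodge isometry
$$h:H^2(M(v),\ZZ)\lra H^2(X_b,\ZZ),\qquad h(L)=L_b.$$

\emph{The birational map.} The classes $L$ and $L_b$ lie in the positive cones, so $h$ preserves the orientations. An orientation preserving isometry which extends to the Mukai lattices is a parallel transport operator \cite[Theorem 9.8]{markman}. By \cite[Theorem 1.6]{markman}, we can then write $h=\rho\circ\psi_*$, where $\psi:M(v)\dashrightarrow X_b$ is birational and $\rho$ belongs to the group generated by the reflections in prime exceptional divisors.

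The closed movable cone cuts out a fundamental chamber for this reflection group in the positive cone \cite[Section 6]{markman}, so it meets each orbit only once. It contains both $\psi_*L$ and $L_b$. Hence $\psi_*L=L_b$.

Since $\psi$ is an isomorphism in codimension one, $\phi_L=\phi_{L_b}\circ\psi$. This map has degree two, and Proposition \ref{nonnormal} applies to its image. If $L$ is nef, the negativity lemma shows that $L$ and $L_b$ have the same pull-back to a resolution of $\psi$. As $L_b$ is base-point free, so is $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-main}]
Assertion (1) is Proposition \ref{nef}. The vectors
$$u=(k,-H,k(n-1)),\qquad v=(1,0,1-n),\qquad w=(0,0,1)$$
form a basis of $H^*_{alg}(S,\ZZ)$, and $(u,w)^2-2w^2=k^2>1$. So Theorem \ref{criterion} applies. The covering involution is a non-trivial birational automorphism of $S^{[n]}$, hence equals $\varphi$.
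\end{proof}

In each dimension, the numerical condition can fail only for finitely many degrees.

\begin{coro}
Let $S$ be very general of degree $2t$, and let $v$ be primitive of positive rank, with $v^2=2n-2>0$. If $t>n(n-1)$, the conclusions of Theorem \ref{criterion} hold for every class of degree two and divisibility one in the closed movable cone of $M(v)$.
\end{coro}

\begin{proof}
Write the class as $\theta(u)$. Since its divisibility is one, pairing with $u$ and $v$ maps $H^*(S,\ZZ)$ onto $\ZZ^2$. So $u,v$ span a primitive sublattice and extend to a basis $u,v,w$ of $H^*_{alg}(S,\ZZ)$. Adding a multiple of $v$ to $w$, we may assume $|(v,w)|\le n-1$. The Gram determinant is $-2t$, which gives
$$t=(v,w)^2+(n-1)\big((u,w)^2-2w^2\big).$$
Hence $(u,w)^2-2w^2>1$.
\end{proof}

\section{The indeterminacy locus}

We return to \eqref{family} with $k=2$, and to the vectors $u,v$ of Section 2. Let $U$ be the $\mu$-stable bundle with Mukai vector
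$$a=(2,-H,2n-1)=u+(0,0,1).$$
It has degree zero, and $\Ext^1(U,U)=0$. Its dual has $2n+1$ independent sections and no higher cohomology, and every non-zero section $s$ vanishes on a finite scheme $Z(s)$ of length $2n$. For general $Z$, the scheme $\varphi(Z)$ is residual to $Z$ in the unique $Z(s)$ containing it \cite[Section 2]{BM2}. We regard $J$ as the degeneracy scheme of
\begin{equation}\label{eval}
H^0(S,U^\vee)\otimes\cO_{S^{[n]}}\lra\cT:=(U^\vee)^{[n]},\qquad\det\cT=L.
\end{equation}

\subsection{The strata}
We follow the method that Markman \cite{markmanBN} used for the trivial bundle. For $i\ge 0$, let
$$M_i=M(v+ia),\qquad (v+ia)^2+2=2n-2i(i+1).$$
Thus $M_0=S^{[n]}$, $M_1=\Sigma$, and $M_i$ is non-empty exactly when $i(i+1)\le n$. In \cite{BM2} it is denoted by $\Sigma^{(i-1)}$.

A sheaf $E\in M_i$ has rank $2i+1$ and degree one, so it is $\mu$-stable. We have $\Ext^2(U,E)=\Hom(E,U)^\vee=0$ and $\chi(U,E)=2i+1$. Let $j=\dim\Ext^1(E,U)$. Near $E$, the complex $R\Hom(U,\cdot)$ is represented by a matrix of holomorphic functions with $j$ rows and $j+2i+1$ columns, vanishing at $E$.

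\begin{lemma}\label{transverse}
The entries of this matrix are part of a system of local coordinates on $M_i$. In particular, the complement of $M_i^\circ=\{E\mid\Ext^1(E,U)=0\}$ has codimension at least $2i+2$.
\end{lemma}

\begin{proof}
Let $K=\Ext^1(E,U)$. By Serre duality, the differential of the matrix at $E$ is the transpose of the Yoneda product
$$\mu:K\otimes\Hom(U,E)\lra\Ext^1(E,E).$$
We must show that $\mu$ is injective. Consider the universal extension
$$0\lra K^\vee\otimes U\lra E'\lra E\lra 0.$$
By Lemma \ref{stable}, $E'$ is stable. By universality and the rigidity of $U$, we have $\Ext^1(E',U)=0$. So $\Hom(E',E)$ is a quotient of $\Hom(E',E')=\CC$. The claim follows from the exact sequence
$$0\lra\Hom(E,E)\lra\Hom(E',E)\lra K\otimes\Hom(U,E)\stackrel{\mu}{\lra}\Ext^1(E,E).$$
The codimension is that of the degeneracy locus of a generic matrix.
\end{proof}

Taking $i=0$, we see that each $W_j$ is smooth. Let $G_j$ be the projective scheme of pairs $(E,P)$, where $E\in M_j$ and $P\subset\Hom(U,E)$ has dimension $j$. The projection $\pi:G_j\to M_j$ is surjective. Over $M_j^\circ$ it is an \'etale locally trivial $G(j,2j+1)$-bundle. By Lemma \ref{stable}(2), each pair gives an exact sequence
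\begin{equation}\label{seq}
0\lra P\otimes U\lra E\lra\cI_Z\lra 0,
\end{equation}
and this defines a morphism $\gamma:G_j\to S^{[n]}$.

\begin{prop}\label{grass}
The morphism $\gamma$ restricts to an isomorphism $\pi^{-1}(M_j^\circ)\simeq W_j$.
\end{prop}

\begin{proof}
From \eqref{seq} we get an exact sequence
$$0\lra P^\vee\lra\Ext^1(\cI_Z,U)\lra\Ext^1(E,U)\lra 0.$$
So $Z\in W_j$ if and only if $E\in M_j^\circ$, and in this case \eqref{seq} is the universal extension. Conversely, for $Z\in W_j$ the universal extension is stable by Lemma \ref{stable}(1). Thus $\gamma$ induces a bijective morphism between smooth varieties, which is an isomorphism.
\end{proof}

\subsection{Resolution of the involution}

\begin{proof}[Proof of Theorem \ref{intro-ind}]
The assertions on $W_j$ follow from Lemma \ref{transverse} and Proposition \ref{grass}. By Lemma \ref{transverse}, near a point of $W_j$ the scheme $J$ is defined by the maximal minors of a generic $j\times(j+1)$ matrix $A$. So $J$ is normal and Cohen--Macaulay of codimension two, and $W_1$ is dense in it. As $W_1$ is a $\PP^2$-bundle over $M_1^\circ$, the variety $J$ is irreducible.

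Consider the incidence scheme
$$\widetilde X=\{(Z,[s])\mid Z\subset Z(s)\}\subset S^{[n]}\times\PP H^0(S,U^\vee).$$
Locally over $S^{[n]}$, and up to a smooth factor, it is $\{(A,[s])\mid As=0\}$. This is a vector bundle over $\PP^j$, so it is smooth and irreducible. It is therefore the closure of the graph of $A\mapsto\ker A$, a map given by the maximal minors. Hence $\widetilde X$ is smooth and is the blow-up of $J$.

Each $Z(s)$ is a local complete intersection, so the algebra $\cO_{Z(s)}$ carries a perfect pairing $(x,y)\mapsto\lambda(xy)$. The linear form $\lambda$ can be chosen in families, locally on the base. The annihilator of an ideal is its orthogonal for this pairing. So taking annihilators preserves the ideals of colength $n$, is involutive, and commutes with base change. This defines a biregular involution $(Z,[s])\mapsto(Z',[s])$ of $\widetilde X$, which lifts $\varphi$. In particular $\varphi$ is regular outside $J$.

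Finally, let $Z\in J$ and let $\langle s_1,s_2\rangle$ be a pencil of sections vanishing on $Z$. If $\varphi$ were regular at $Z$, then $Z'$ would be constant along the pencil. All its members would vanish only on the finite set $Z\cup Z'$. But some member vanishes at each zero of $s_1\wedge s_2\in H^0(S,H)$, and there are infinitely many such zeros. So $\varphi$ is not regular at $Z$.
\end{proof}

\section{The Pl\"ucker variety}

We keep $k=2$ and assume that $S$ is very general. Since $u$ is orthogonal to $v$ and $a$, it defines a line bundle $L_j=\theta(u)$ on each $M_j$.

\begin{prop}\label{Mj}
We have $\pi^*L_j\simeq\gamma^*L$ on $G_j$. If $\dim M_j>0$, then $L_j$ is base-point free and $\phi_{L_j}$ has degree two onto its image. This image is not normal if $\dim M_j\ge 6$.
\end{prop}

\begin{proof}
Let $F$ be an object with $v(F)=u$, and apply $\det R\Hom(F,\cdot)$ to \eqref{seq} in families. The first term contributes $(\det P)^{\chi(F,U)}$, which is trivial because $(u,a)=0$. This proves the first claim. As $\pi$ is surjective and $L$ is nef, $L_j$ is nef.

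If $\dim M_j=2$, then $M_j$ is a K3 surface of Picard rank one with a polarization of degree two, that is, a double plane. If $\dim M_j\ge 4$, we apply Theorem \ref{criterion} to the basis $u$, $v+ja$, $a$, for which $(u,a)^2-2a^2=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-plucker}]
The scheme $J$ is reduced, its dense open subset $W_1$ is a $\PP^2$-bundle over $M_1^\circ$, and the complement of $M_1^\circ$ in $\Sigma$ has codimension at least four. By Proposition \ref{Mj}, restriction to $W_1$ gives a linear map
$$r:H^0(S^{[n]},L)\lra H^0(W_1,L)=H^0(\Sigma,L_1),$$
with kernel $H^0(\cI_J\otimes L)$. We bound this kernel as in \cite[Section 7.3]{BM2}. The Hilbert--Burch resolution attached to \eqref{eval} is
$$0\lra\cT^\vee\lra\cO_{S^{[n]}}^{\oplus(2n+1)}\lra\cI_J\otimes L\lra 0.$$
Since $U^\vee$ has no higher cohomology, $H^{2n-1}(S^{[n]},\cT)=0$ by \emph{loc.\ cit.}, and so $H^1(\cT^\vee)=0$ by Serre duality. Hence $\dim\ker r\le 2n+1$. By Riemann--Roch,
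$$h^0(S^{[n]},L)-(2n+1)=\binom{n+2}{2}-(2n+1)=\binom n2=h^0(\Sigma,L_1).$$
So $r$ is surjective.

It follows that the restriction of $\phi_L$ to $W_1$ is $\phi_{L_1}\circ\pi$, and that $\overline\Sigma=\phi_{L_1}(\Sigma)$. The theorem now follows from Proposition \ref{Mj} and from Fujiki's formula $L_1^{2n-4}=(2n-4)!/(n-2)!$.
\end{proof}

\begin{remark}
For $n=5$, it is suggested at the end of \cite{BM2} that the sixfold $\overline\Sigma\subset\PP^9$ is subcanonical with trivial canonical class. In fact it cannot be Gorenstein with trivial canonical class. Here $L_1$ is ample \cite[Section 7.1]{BM2}, and the normalization of $\overline\Sigma$ is the quotient of $\Sigma$ by an involution with three-dimensional fixed locus, so it has torsion canonical class. If $\overline\Sigma$ were Gorenstein with trivial canonical class, the conductor divisor would vanish. Serre's criterion would then make $\overline\Sigma$ normal, contradicting Theorem \ref{intro-plucker}.
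\end{remark}

\end{document}
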